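\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title[The horocycle flow on Riemannian foliations]{An elementary proof of the strict ergodicity of the horocycle flow on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alcalde Cuesta, Dal'Bo, Mart\'{\i}nez and Verjovsky that the horocycle flow of a minimal Riemannian foliation by hyperbolic surfaces on a closed manifold is minimal and uniquely ergodic.

The original argument follows geodesics in nearby leaves for an infinite time. Ours only compares areas of balls, and rests on the maximum principle and the convexity of $x\log x$. We also describe an example, covered by our proof, in which a geodesic cannot be followed at equal speed in any nearby leaf.
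\end{abstract}

\maketitle

\section{Introduction and motivation}

Two classical theorems describe the horocycle flow of a closed hyperbolic surface. All its orbits are dense, as G.~Hedlund showed in 1936 \cite{Hedlund}, and it preserves only one probability measure, as H.~Furstenberg showed in 1973 \cite{Furstenberg}. A flow with both properties is called \emph{strictly ergodic}.

A closed manifold foliated by dense hyperbolic surfaces also has a horocycle flow, but this flow need not even be minimal \cite{AD,MMV}. The situation is better for \emph{Riemannian} foliations, whose holonomy acts by isometries:

\begin{enumerate}
\item For homogeneous Lie foliations, F.~Alcalde Cuesta and F.~Dal'Bo proved minimality \cite{AD}. S.~Matsumoto then deduced unique ergodicity from Ratner's theorem \cite{MatEquid,Ratner}.
\item Matsumoto proved minimality when some leaf is not simply connected, and conjectured that this hypothesis is superfluous \cite{MatRemarks}.
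\end{enumerate}

\noindent
The general statement, which contains this conjecture, is the main theorem of Alcalde Cuesta, Dal'Bo, M.~Mart\'{\i}nez and A.~Verjovsky in \cite{ADMV}:

\begin{theorem}\label{thm:main}
Let $\F$ be a minimal Riemannian foliation by hyperbolic surfaces on a closed manifold $M$. Then the horocycle flow $h_s^+$ on $\hat M=T^1\F$ is strictly ergodic.
\end{theorem}

The proof in \cite{ADMV}, the only one we know of, applies a criterion of Y.~Coud\`ene \cite{Coudene}. To check its hypotheses, the authors use the homotopy groupoid, Molino's theory and the Ahlfors--Bers theorem, with the aim of showing that a geodesic is shadowed at equal speed in every nearby leaf. We need none of these tools, and no shadowing. This also matters for the scope of the proof: as we shall see, such shadowing can fail when the lengths of closed geodesics change from leaf to leaf.

Our argument has two steps.

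\begin{enumerate}
\item By the maximum principle, leaves at distance $\delta$ have $(1+O(\delta))$-bi-Lipschitz universal covers. So the mean of a continuous function over a leafwise ball of radius about $T$ hardly changes when the centre moves by $T^{-2}$. When testing such means, any measure can therefore be replaced by a density of entropy $O(\log T)$.
\item Averaging this density over horocycle arcs of lengths $1,2,4,\dots,2^T$ can only lower its entropy, so at one of these scales almost nothing is lost. At that scale the average is almost invariant under all of $PSL(2,\R)$.
\end{enumerate}

\noindent
Since large circles approximate horocycles, these two facts determine every invariant measure.

Several ideas are borrowed. That a small loss of entropy forces invariance is the principle behind \cite{Ledrappier} and \cite{MT}; it is combined with Pinsker's inequality in \cite{Ruhr}, and summing entropy over scales is familiar from \cite{HS}. Gaining invariance from a shear goes back to Margulis and Ratner (see \cite{MT,Ratner}). Leafwise balls are related to horocycle-invariant measures in \cite{BGM,MatEquid}. Finally, Proposition~\ref{prop:metrics} is an easy Riemannian counterpart of the transverse H\"older estimate of \cite{DNS}.
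\medskip

Section~\ref{sec:prelim} fixes the notation and states the three background results that we use. Section~\ref{sec:example} contains the example, on which nothing else depends. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Riemannian}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Foliations by hyperbolic surfaces}

The setting is that of \cite{ADMV}. The foliation $\F$ is smooth, with dense oriented leaves, and $g$ is any smooth Riemannian metric on $M$. Each leaf carries the complete metric $\bar g=e^{2\varphi}g$ of curvature $-1$ in the conformal class of $g$. If $\Delta$ and $\kappa$ are the leafwise Laplacian and curvature of $g$, then
\begin{equation}\label{eq:curvature}
\Delta\varphi=e^{2\varphi}+\kappa .
\end{equation}
Being Riemannian, $\F$ is defined by local submersions $\pi$ onto Riemannian manifolds, any two of which differ by local isometries. After changing $g$ on the orthogonal complement of $T\F$, which does not affect $\bar g$, we may assume that each $\pi$ is a Riemannian submersion. We write $d$ for the distance of $g$ on $M$.

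\begin{enumerate}
\item[(A)] \emph{The function $\varphi$ and all its leafwise derivatives are continuous on $M$} (Candel \cite{Candel}, Verjovsky \cite{Verjovsky}).
\end{enumerate}

Hence $G=PSL(2,\R)$ acts continuously on the right on the unit tangent bundle $\hat M$ of $\bar g$, and $M=\hat M/K$ with $K=PSO(2)$. The geodesic flow $g_t$ and the horocycle flows $h^+_s$, $h^-_s$ are the actions of
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
v_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
Note that $a_tu_s=u_{e^ts}a_t$ and $a_tv_s=v_{e^{-t}s}a_t$.

Let $\mu$ be the probability measure on $\hat M$ which is locally the product of the leafwise Liouville measure and the transverse volume, suitably normalised. It is $G$-invariant and has full support. Its projection to $M$, also written $\mu$, is a constant multiple of $e^{2\varphi}\,\mathrm{vol}_g$.

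\begin{enumerate}
\item[(B)] \emph{The only $G$-invariant probability measure on $\hat M$ is $\mu$.}
\end{enumerate}

Indeed, $G$-invariant measures correspond bijectively to transverse invariant measures \cite[Theorem 5.2]{CM}. For a compact minimal lamination with equicontinuous holonomy, the latter are unique up to a scalar \cite{MatEquic}. (In our case this comes down to the fact that a measure giving equal mass to small balls of equal radius is a multiple of the volume.) In particular $\mu$ is ergodic for $G$.

\begin{enumerate}
\item[(C)] \emph{An ergodic probability-preserving action of $G$ is ergodic for the subgroup $\{u_s\}$} (Moore's theorem \cite[Chapter 2]{Zimmer}).
\end{enumerate}

\subsection{Circles and balls}

The group $G$ acts on functions on $\hat M$ by $(\gamma F)(\xi)=F(\xi\gamma)$. Functions on $M$ are identified with $K$-invariant functions on $\hat M$. The pairing $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|_1$ refer to $\mu$, and a \emph{density} is a bounded nonnegative Borel function of $\mu$-integral $1$. We use four averaging operators:
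\[
P=\int_K k\,dk,\qquad
J=\int_0^\infty e^{-s}a_s\,ds,\qquad
\Lambda=\frac1\pi\int_{-\pi/2}^{\pi/2}a_{-2\log\cos\theta}\,d\theta,\qquad
A_r=Pa_{-r}J .
\]
Both $J$ and $\Lambda$ are averages along the geodesic flow, so they commute with it and with each other.

For $f\in C(M)$, the function $Pa_tf=Pa_{-t}f$ is the mean of $f$ over the circle of radius $|t|$ in the universal cover of the leaf. Thus $A_rf=\int_{-\infty}^re^{t-r}Pa_tf\,dt$. The mean over the ball of radius $r$ is given by the same integral with the weight $\sinh t/(\cosh r-1)$ on $[0,r]$. The two weights differ by $O(e^{-r})$ in $L^1$, so for $r\geq1$
\begin{equation}\label{eq:ball}
A_rf(x)=\big(\text{mean of $f$ over the ball of radius $r$ about $x$}\big)+O(e^{-r}\|f\|_\infty).
\end{equation}

If $m$ is an $h^+$-invariant probability measure, so is $m_s$, defined by $m_s(F)=m(a_sF)$. Averages over large circles allow us to pass from one of these measures to the others.

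\begin{proposition}\label{prop:circles}
Let $m$ be an $h^+$-invariant probability measure and $F\in C(\hat M)$. As $r\to\infty$, uniformly in $T\in\R$,
\[
m_T(Pa_{-r}F)=m_{T-r}(\Lambda F)+o(1).
\]
\end{proposition}

\begin{proof}
For $|\theta|<\pi/2$ we have
\[
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}a_{-r}
=u_{\tan\theta}\;a_{-r}\;a_{-2\log\cos\theta}\;v_{-e^{-r}\tan\theta}.
\]
Apply both sides to $F$ and integrate against $m_T$ and $d\theta/\pi$. The factor $u_{\tan\theta}$ disappears because $m_T$ is invariant. Removing the last factor costs at most $\frac1\pi\int\|v_{-e^{-r}\tan\theta}F-F\|_\infty\,d\theta$, which tends to $0$ by dominated convergence.
\end{proof}

\section{An example}\label{sec:example}

This section explains why we avoid shadowing. Cut a closed surface $\Sigma$ of genus two into one-holed tori $\Sigma_1$ and $\Sigma_2$. Let $\alpha$ be a closed $1$-form with an irrational period, supported in the interior of $\Sigma_1$. On $M=\Sigma\times\R/\Z$, the closed form $dy-\alpha$ defines a minimal Riemannian foliation.

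Using Fenchel--Nielsen coordinates, choose a smooth family $\sigma_y$, $y\in\R/\Z$, of hyperbolic metrics on $\Sigma$ with two properties. First, they all agree on $\Sigma_1$. Second, the closed geodesic $c_y$ in some fixed simple homotopy class lies in the interior of $\Sigma_2$, and its length $\ell(y)$ satisfies $\ell'(0)\neq0$. Along a leaf, $y$ varies only over $\Sigma_1$. So the smooth metric $g=\sigma_y+(dy-\alpha)^2$ has curvature $-1$ on every leaf.

Let $\xi\in\hat M$ be tangent to $c_0\times\{0\}$, and let $\varepsilon$ be small. Suppose that $g_{-t}(\xi')$ is $\varepsilon$-close to $g_{-t}(\xi)$ for all $t\geq0$. The backward geodesic of $\xi'$ then stays in a single slice $\Sigma_2\times\{y\}$ with $y$ small, inside a thin collar of $c_y$. It is therefore asymptotic to $c_y$, and winds around the collar at the rate $1/\ell(y)$. Since it keeps pace with $\xi$, we get $\ell(y)=\ell(0)$, whence $y=0$.

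Thus the local weakly unstable set of $\xi$ lies in a single leaf. For this metric, the product structure required by Coud\`ene's criterion, and asserted at small scales in \cite[Proposition 4]{ADMV} (we refer to the arXiv version), does not hold. The proof below applies nonetheless.

\section{Riemannian foliations}\label{sec:Riemannian}

\subsection{Nearby leaves}

Let $E_\delta$ be the compact set of vectors of length at most $\delta$ orthogonal to $\F$. For $\eta\in E_\delta$, let $p(\eta)$ be its base point and let $p'(\eta)=\exp\eta$.

The level sets of the maps $\eta\mapsto d\pi(\eta)$ define a foliation $\G$ by surfaces on the normal bundle, and $p$ sends its leaves to those of $\F$ by local diffeomorphisms. As $|\eta|=|d\pi(\eta)|$, the set $E_\delta$ is a union of leaves of $\G$. A Riemannian submersion sends horizontal geodesics to geodesics, so $\pi(\exp\eta)=\exp(d\pi(\eta))$. Hence, for small $\delta$, the map $p'$ also sends the leaves of $E_\delta$ into leaves of $\F$.

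\begin{proposition}\label{prop:metrics}
There is $C>0$ such that, for all small $\delta$, the tensors $p^*\bar g$ and $p'^*\bar g$ are complete hyperbolic metrics on each leaf of $E_\delta$, and
\[
e^{-C\delta}\,p^*\bar g\;\leq\; p'^*\bar g\;\leq\; e^{C\delta}\,p^*\bar g .
\]
\end{proposition}

\begin{proof}
The smooth maps $p$ and $p'$ agree on the zero section, which is a union of leaves. So on $E_\delta$ the leafwise tensors $p^*g$ and $p'^*g$ differ by $O(\delta)$, and so do their leafwise derivatives. In particular $p'$ is a local diffeomorphism on leaves. Both $p^*\bar g$ and $p'^*\bar g$ are then hyperbolic, and they are complete because $E_\delta$ is compact.

It remains to bound $\omega=\varphi\circ p'-\varphi\circ p$. Let $\Delta'$ be the leafwise Laplacian of $p'^*g$. By (A), the leafwise derivatives of $\varphi$ are bounded, so $\Delta'(\varphi\circ p)=(\Delta\varphi)\circ p+O(\delta)$. Also $\Delta'(\varphi\circ p')=(\Delta\varphi)\circ p'$. Since $\kappa$ is smooth, \eqref{eq:curvature} gives
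\[
\Delta'\omega=e^{2\varphi\circ p}\,(e^{2\omega}-1)+O(\delta).
\]
The continuous function $\omega$ attains its maximum and its minimum on $E_\delta$. The left-hand side is $\leq0$ at the maximum and $\geq 0$ at the minimum. As $\varphi$ is bounded, $\omega=O(\delta)$.
\end{proof}

\begin{proposition}\label{prop:balls}
Let $f\in C(M)$. As $T\to\infty$, we have $A_rf(x)-A_rf(x')\to0$ uniformly for $T/3\leq r\leq2T$ and $d(x,x')\leq T^{-2}$.
\end{proposition}

\begin{proof}
Put $\delta=T^{-2}$. Lifting horizontally the segment from $\pi(x)$ to $\pi(x')$, we find $\eta\in E_\delta$ with $p(\eta)=x$ and with $p'(\eta)$ at distance $O(\delta)$ from $x'$ in its leaf. Let $D$ be the universal cover of the leaf of $\G$ through $\eta$. By Proposition~\ref{prop:metrics}, $p$ and $p'$ make $D$ the universal cover of the leaves through $x$ and $x'$. These two points have lifts $o,o'\in D$ at distance $O(\delta)$.

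Let $B$ be the ball of radius $r$ about $o$ for $p^*\bar g$, and $B'$ the ball of radius $r$ about $o'$ for $p'^*\bar g$. By \eqref{eq:ball}, we must compare the mean of $f\circ p$ on $B$ with the mean of $f\circ p'$ on $B'$.

Since $r\delta\leq 2/T$, the ball $B'$ lies between the $p^*\bar g$-balls about $o$ of radii $r\pm O(1/T)$. A ball of radius $r$ has area $2\pi(\cosh r-1)$, so the symmetric difference of $B$ and $B'$ has relative area $O(1/T)$. The two area forms have ratio $1+O(\delta)$. Finally $f\circ p-f\circ p'\to0$ uniformly, because $d(p,p')\leq\delta$.
\end{proof}

\subsection{Entropy}

The \emph{entropy} $H(\psi)=\int\psi\log\psi\,d\mu$ of a density is $G$-invariant and lies between $0$ and $\log\|\psi\|_\infty$. Pinsker's inequality $\int\psi\log(\psi/\chi)\,d\mu\geq\frac12\|\psi-\chi\|_1^2$, applied to two densities $\psi,\psi'$ and their mean $\chi$, gives
\begin{equation}\label{eq:Pinsker}
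\frac{H(\psi)+H(\psi')}2-H\Big(\frac{\psi+\psi'}2\Big)\geq\frac18\,\|\psi-\psi'\|_1^2 .
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $\rho_T$ be densities on $M$ with $\log\|\rho_T\|_\infty=O(\log T)$ as $T\to\infty$. There are radii $t=t(T)\in[T/3,T]$ such that, for all $f\in C(M)$ and $\tau\in\R$,
\[
\langle\rho_T,A_{T+\tau}f-A_Tf\rangle\to0
\qquad\text{and}\qquad
\langle\rho_T,A_tf\rangle\to\mu(f).
\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_T$. For $w>0$ and $r\in\R$, define a density on $\hat M$ by
\[
\rho_{w,r}=\frac1w\int_0^wu_x\,a_{-r}J\rho\;dx .
\]
It is bounded by $\|\rho\|_\infty$, and
\begin{equation}\label{eq:rules}
\rho_{2w,r}=\tfrac12(\rho_{w,r}+u_w\rho_{w,r}),\qquad a_{-s}\,\rho_{w,r}=\rho_{e^{-s}w,\,r+s}.
\end{equation}
As $\rho$ and $f$ are $K$-invariant, $\langle a_s\rho,f\rangle=\langle\rho,Pa_{-s}f\rangle=\langle\rho,Pa_sf\rangle$ for every $s$. Hence $\langle a_{-r}J\rho,f\rangle=\langle\rho,A_rf\rangle$, and
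\begin{equation}\label{eq:pairing}
\big|\langle\rho_{w,r},f\rangle-\langle\rho,A_rf\rangle\big|\leq\sup_{|x|\leq w}\|u_xf-f\|_\infty .
\end{equation}

\emph{Step 1: almost invariance under $u_1$.}
Let $\varepsilon_n=\|u_{2^n}\rho_{2^n,0}-\rho_{2^n,0}\|_1$. By \eqref{eq:Pinsker} and \eqref{eq:rules},
\[
\varepsilon_n^2\leq 8\big(H(\rho_{2^n,0})-H(\rho_{2^{n+1},0})\big).
\]
So $\sum_{n\geq0}\varepsilon_n^2=O(\log T)$, and some integer $n\in[T/2,T]$ has $\varepsilon_n=O\big(\sqrt{(\log T)/T}\big)$. Put
\[
N=\lfloor T^{1/3}\rfloor,\qquad e^t=2^nN,\qquad \psi_T=a_{-t}\,\rho_{2^n,0}=\rho_{1/N,\,t}.
\]
Then $t\in[T/3,T]$ for large $T$. Since $u_{1/N}\,a_{-t}=a_{-t}\,u_{2^n}$, we get
\[
\|u_1\psi_T-\psi_T\|_1\leq N\,\|u_{1/N}\psi_T-\psi_T\|_1=N\varepsilon_n\longrightarrow0 .
\]

\emph{Step 2: almost invariance under $v_s$.}
Since $\rho$ is $K$-invariant, the density $\gamma\rho$ depends only on the point $\gamma(i)$ of the upper half-plane $\H$. With $w=1/N$, the density $\psi_T$ is the mean of these densities, for the hyperbolic area $dx\,dy/y^2$, over the strip
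\[
S=\{x+iy:\ 0<x<w,\ y>e^{-t}\}.
\]
Its area is $|S|=we^t=2^n$. Fix $s\in\R$. The density $v_s\psi_T$ is the corresponding mean over $v_s(S)$, where $v_s(z)=z/(1+sz)$.

The part of $S$ where $y\geq w$ has area $1$. On the rest of $S$ we have $|z|\leq2w$, so $v_s(z)=z+O(w^2)$ and $\operatorname{Im}v_s(z)=y/|1+sz|^2=(1+O(w))\,y$. The image of this second part therefore lies in a strip
\[
\{-Cw^2<x<w+Cw^2,\ y>(1-Cw)e^{-t}\},
\]
with $C=C(s)$, which contains $S$ and has area $(1+O(w))|S|$. As $v_s$ preserves area,
\[
\|v_s\psi_T-\psi_T\|_1\leq\frac{2\,|v_s(S)\setminus S|}{|S|}=O(2^{-n}+w)\longrightarrow0 .
\]

\emph{Step 3: conclusion.}
The elements $\gamma\in G$ with $\|\gamma\psi_T-\psi_T\|_1\to0$ form a subgroup containing $u_1$ and every $v_s$. It also contains $v_{-1}u_1v_{-1}$, which conjugates $v_s$ to $u_{-s}$, so it is all of $G$. In particular every weak limit of the measures $\psi_T\,\mu$ is $G$-invariant, and (B) gives $\langle\psi_T,f\rangle\to\mu(f)$.

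For $r\in\{t,\,T,\,T+\tau\}$ we have $a_{t-r}\psi_T=\rho_{e^{t-r}/N,\,r}$ and $e^{t-r}/N\to0$. So by \eqref{eq:pairing},
\[
\langle\rho,A_rf\rangle=\langle a_{t-r}\psi_T,f\rangle+o(1).
\]
The case $r=t$ is the second assertion. The first follows from the other two cases, because
\[
\|a_{t-T-\tau}\psi_T-a_{t-T}\psi_T\|_1=\|a_{-\tau}\psi_T-\psi_T\|_1\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Unique ergodicity of the horocycle flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be an $h^+$-invariant probability measure. Define another one by $m'(F)=m(\Lambda JF)$. We claim that
\begin{equation}\label{eq:projection}
m'_s(f)=\mu(f)\qquad\text{for all $s\in\R$ and $f\in C(M)$.}
\end{equation}

Let $\beta_{x,T}$ be the density on $M$ which is constant on the $d$-ball of radius $T^{-2}$ about $x$ and vanishes elsewhere. Let $\rho_T$ be the average of the $\beta_{x,T}$, with $x$ distributed according to the projection of $m_T$ to $M$. Then $\|\rho_T\|_\infty=O(T^{2\dim M})$. By Proposition~\ref{prop:balls}, and then Proposition~\ref{prop:circles} with $F=Jf$,
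\[
\langle\rho_T,A_rf\rangle=m_T(A_rf)+o(1)=m'_{T-r}(f)+o(1)
\]
as $T\to\infty$, uniformly for $T/3\leq r\leq2T$. The first assertion of Proposition~\ref{prop:entropy} now says that $m'_{-\tau}(f)=m'_0(f)$ for every $\tau$. The second says that this constant value is $\mu(f)$. This proves \eqref{eq:projection}.

Now let $F\in C(\hat M)$. Since $Pa_{-T}F$ is a function on $M$, Proposition~\ref{prop:circles} for $m'$ and \eqref{eq:projection} give
\[
m'(\Lambda F)=\lim_{T\to\infty}m'_T(Pa_{-T}F)=\lim_{T\to\infty}\mu(Pa_{-T}F)=\mu(F).
\]
Thus $\mu(F)=m(\Lambda J\Lambda F)$, which exhibits $\mu$ as an average of the $h^+$-invariant probability measures $m_s$. By (C), $\mu$ is ergodic for $h^+$, so almost all the measures in this average are equal to $\mu$. Since $\mu$ is invariant under the geodesic flow, $m=\mu$.

Finally, every nonempty closed invariant set carries an invariant probability measure. This measure is $\mu$, which has full support, so the flow is minimal.
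\end{proof}

\end{document}
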